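# The Value of Patience in Online Network Resource Allocation with Upfront Commitment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many platforms must accept or reject a request on the spot but may serve it a few periods later. Golrezaei and Yao (2021) measured the value of such patience for one resource and a one-period wait. We determine it for arbitrary networks of replenishing resources and waits of any length. Requests arrive adversarially, ask for bundles of at most $L$ resources, and have rewards in $[1,\theta]$, where $\theta\ge2$. The online algorithm may delay service by $d$ periods, and its clairvoyant benchmark by $b\le d$ periods. We prove that the optimal competitive ratio $\Gamma^*$ satisfies
$$\frac1{\Gamma^*}-1=\Theta\Big(\sqrt{\rho\ln L}+\rho\ln(L\theta)\Big),\qquad \rho=\frac{b+1}{d+1},$$
with absolute constants. Thus a wait of order $\varepsilon^{-2}\ln L+\varepsilon^{-1}\ln\theta$ is necessary and sufficient to earn a $1-\varepsilon$ fraction of the clairvoyant reward without delay. The loss decays as $1/d$ when requests use one resource, and only as $1/\sqrt d$ once they may use two. For $b=0$, we also find the exact optimal ratio for one resource and the asymptotically exact ratio for large bundles. Our algorithms are deterministic posted-price rules that quote a service period on arrival. The matching impossibility results hold even for randomized algorithms that choose service periods in hindsight.

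## 1 Introduction

A delivery order needs a picker, a vehicle and a loading dock. A computing job needs several kinds of hardware at once. Such capacity is renewed every period and is lost when unused. Customers want an immediate answer, yet many will wait for the service once it has been promised. Without a reliable demand forecast, the platform risks promising capacity to a low-value request just before a better one arrives.

Patience softens this risk, and Golrezaei and Yao (2021) proposed a way to measure by how much. They compare an online algorithm that may delay service with a clairvoyant one that may not. For a single resource and a one-period wait, they give optimal algorithms for up to three customer types and an 80% approximation of the optimal ratio beyond that. They name longer waits and price-driven customer choice as open directions.

Behind their model lies a general question: *how much patience replaces knowledge of the future, when every promise must be made upfront?* With no patience, the optimal ratio tends to zero as bundles or the reward range grow. We show that a logarithmic wait removes almost all of this loss in every network, and we determine the whole trade-off.

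### 1.1 Our Contributions

**A tight law for the value of patience (Section 7).** Our main result, Theorem 4, gives $1/\Gamma^*-1$ up to an absolute constant for all $L$, $\theta\ge2$ and $b\le d$. It covers both the feature-augmented benchmark ($b=0$) and the traditional one ($b=d$). For $b=0$ and large bundles, Theorem 5 gives the sharp constant: $1/\Gamma^*$ is asymptotic to the root $c\ge1$ of $c-1-\ln c=\ln L/(d+1)$.

**Decaying slot price (DSP) algorithms (Section 4).** The price of a resource in a future period rises with its bookings and falls as that period approaches. These prices earn a $1-3\varepsilon$ fraction of the benchmark from sufficiently patient agents. They need no knowledge of $\theta$, the horizon or the number of resources. Another choice of parameters is optimal up to a constant for all patience levels at once. The guarantees extend to general packing constraints, menus of options and indivisible requests.

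**The exact optimum for one resource (Section 5).** For $L=1$ and $b=0$, we characterize $\Gamma^*$ for every $d$ and $\theta$ through a scalar integral equation.

**Upper bounds for bundles (Section 6).** We construct networks in which a bundle is almost equally scarce in every period of its window, so rescheduling does not help. Bundles of size two already force a loss of order $1/\sqrt d$.

### 1.2 Managerial Insights

**Patience pays linearly at first, and then slowly.** Against a benchmark with no delay, the ratio grows in proportion to $d+1$ until $d$ reaches about $\ln(L\theta)$. After that, the remaining loss shrinks only polynomially in $d$.

**Bundling costs more than reward dispersion.** For a target loss $\varepsilon$, doubling the reward range adds about $1/\varepsilon$ periods of waiting. Doubling the bundle size adds about $1/\varepsilon^2$.

**Service times can be quoted.** When customers share a patience level, keeping the service period opaque improves the worst-case loss by at most a constant factor.

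## 2 Related Works

**Adversarial revenue management and packing.** Ball and Queyranne (2009) solve the single-leg problem. For rewards in $[1,\theta]$, the optimal ratio is $1/(1+\ln\theta)$; see also Zhou et al. (2008). Exponential prices give logarithmic ratios in networks (Awerbuch et al. 1993, Buchbinder and Naor 2009). Tröbst and Udwani (2024) obtain the sharp ratio $(1\pm o(1))/\ln L$ for fractional hypergraph matching. These are results for $d=0$. We borrow exponential prices from this literature, along with the division of reward into utility and payment. Zhang et al. (2017) also post prices on future slots, against a benchmark with the same flexibility as the algorithm.

**Upfront commitment and augmentation.** The closest work is Golrezaei and Yao (2021), whose benchmark follows the resource augmentation approach of Kalyanasundaram and Pruhs (2000). Commitments are also studied in deadline scheduling (Azar et al. 2015, Chen et al. 2020) and in non-preemptive buffer management (Andelman et al. 2003). In those models a job does not need several different resources at once.

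**Queue-based control.** Neely (2010) competes with a finite-lookahead policy on arbitrary inputs, using queue lengths as prices. He obtains an additive gap with a term of order $1/V$ at backlog of order $V$, with constants that depend on bounds on the input. Our guarantees are multiplicative and hold on every finite input. They also meet hard deadlines for bundles whose resources must be used simultaneously. That requirement is what changes the rate from $1/d$ to $1/\sqrt d$.

**Delayed decisions.** Xie et al. (2026) show that regret decays exponentially with the delay under stochastic arrivals. Feng and Niazadeh (2021) study batching under adversarial arrivals. Both postpone the decision itself, whereas we postpone only the service. Our threshold $\varepsilon^{-2}\ln L$ resembles the capacity threshold for random-order linear programs (Agrawal et al. 2014), but it needs no randomness in the input.

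## 3 Problem Setup

### 3.1 Model Definition

There is a finite set of resources, and resource $i$ has capacity $C_i>0$ in each period $t=1,2,\dots$. We call the capacity of period $s$ *slot* $s$. The input is a finite sequence of agents. Agent $j$ has

- an arrival period $t_j$ and an integer patience $d_j\ge0$;
- a nonempty bundle $S_j$ of at most $L$ resources;
- a size $\mu_j>0$ and a reward $r_j\in[1,\theta]$ per unit.

**Arrival phase.** The agents of a period arrive one at a time. On seeing agent $j$, the algorithm irrevocably accepts an amount $x_j\in[0,\mu_j]$.

**Service phase.** Everything accepted from agent $j$ must be served in slots $t_j,\dots,t_j+d_j$. A unit served in slot $s$ uses one unit of every resource of $S_j$ in that slot. The algorithm need not announce the slot in advance.

As in Golrezaei and Yao (2021), agents are divisible. Proposition 1 removes this assumption.

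### 3.2 Objective and Benchmark

The algorithm earns $\mathrm{ALG}=\sum_j r_jx_j$. A vector $x^*$ is *$b$-feasible* if $0\le x_j^*\le\mu_j$ and these amounts can be served with each agent waiting at most $b$ periods. Let $\mathrm{OPT}_b$ be the largest reward of a $b$-feasible vector.

An algorithm has competitive ratio (CR) $\Gamma$ if $\mathbb E[\mathrm{ALG}]\ge\Gamma\cdot\mathrm{OPT}_b$ for every network and every fixed input. Let $\Gamma^*(L,\theta,d,b)\le1$ be the supremum of the CRs of all randomized online algorithms when every agent has patience $d$.

We compare total rewards. Golrezaei and Yao impose the stronger requirement that the ratio hold in each period. Our upper bounds therefore apply to their metric too, while our algorithms are guaranteed for total reward.

## 4 Decaying Slot Price (DSP) Algorithms

A DSP algorithm has three parameters $\beta,\kappa,\lambda>0$.

**State.** The state records the fraction $\ell_{i,s}\in[0,1]$ of resource $i$ that is booked in slot $s$. In period $t$, the unit price of that resource and slot is
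$$p_{i,s}=\beta\exp\big(\kappa\,\ell_{i,s}+\lambda(s-t)\big).$$
Slot $s$ is *open* for agent $j$ if $\ell_{i,s}<1$ for all $i\in S_j$.

**Acceptance rule.** Agent $j$ buys continuously from the cheapest open slot within its patience, as long as the bundle price is below $r_j$. Formally, it books amounts $\xi_s\ge0$, for $t_j\le s\le t_j+d_j$, that maximize the concave function
$$\sum_s r_j\xi_s-\sum_s\sum_{i\in S_j}\frac{\beta C_i}{\kappa}\,e^{\lambda(s-t_j)}\Big(e^{\kappa(\ell_{i,s}+\xi_s/C_i)}-e^{\kappa\ell_{i,s}}\Big) \tag{1}$$
subject to $\sum_s\xi_s\le\mu_j$ and $\ell_{i,s}+\xi_s/C_i\le1$ for $i\in S_j$. The subtracted term is its *payment*, and the maximum value is its *utility*.

Each booking is served in its slot, so all commitments are met. The prices an agent faces do not depend on its own reward or patience. If these are private and arrival times are fixed, the agent simply picks its best booking, and $\mathrm{ALG}$ is the resulting welfare.

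**Theorem 1 (Guarantee of DSP Algorithms).** *Let $H=b+1/(1-e^{-\lambda})$, and let $x^*$ be $b$-feasible. For each $j$ with $x^*_j>0$, take any integers $h_j\ge0$ and $w_j\ge1$ such that $h_j+w_j-1\le d_j$ and $\beta e^{\kappa+\lambda h_j}\ge r_j$. Put*
$$\delta_j=\frac{L\beta}{w_jr_j}\sum_{\tau=h_j}^{h_j+w_j-1}e^{\lambda\tau}.$$
*Then*
$$\mathrm{ALG}\ \ge\ \sum_{j:\,x_j^*>0}\min\Big\{1,\frac{w_j}{\kappa H}\Big\}\,(1-\delta_j)\,r_jx_j^*.$$

**Intuition for Theorem 1.** Past payments, discounted at rate $\lambda$, determine how far current prices are above their base levels. The benchmark uses each resource at rate at most one, apart from a burst of $b$. The payments therefore cover the benchmark's consumption at these prices, averaged over a window of slots.

The window is used only in the analysis and may depend on the reward. Near slots can sell out cheaply, because a high-reward agent is compared with a window about $\ln r_j/\lambda$ periods later. This keeps $\theta$ out of the square root in Theorem 4.

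**Corollary 1 (Near-Optimality).** *Let $0<\varepsilon<1/3$. Set $\lambda=\varepsilon/(b+1)$, $w=\lceil(b+1)\ln(eL)/\varepsilon^2\rceil$, $\kappa=\lambda w+\ln L$ and $\beta=e^{-\kappa}$. If every agent has*
$$d_j\ \ge\ (b+1)\Big(\frac{\ln(eL)}{\varepsilon^2}+\frac{\ln r_j}{\varepsilon}\Big),$$
*then $\mathrm{ALG}\ge(1-3\varepsilon)\mathrm{OPT}_b$.*

**Corollary 2 (Any Mix of Patience Levels).** *Let $\Lambda=\ln(2L\theta)$. Set $\lambda=1/(b+1)$, $\kappa=2\Lambda$ and $\beta=\theta e^{-\kappa}$. For arbitrary $d_j$ and every $b$-feasible $x^*$,*
$$\mathrm{ALG}\ \ge\ \frac18\sum_j\min\Big\{1,\frac{d_j+1}{(b+1)\Lambda}\Big\}\,r_jx_j^*.$$

For $\theta\ge2$, Theorem 4 shows that the weight of each patience level $d_j\ge b$ is optimal up to a constant, even if no other level is present.

**Proposition 1 (Extensions).**

*(a) Suppose each agent may divide its size among a finite menu of options. An option has a reward in $[1,\theta]$ and a nonzero consumption vector whose nonzero entries are at least $1$ and sum to at most $L$. Both corollaries remain true, with $r_j$ read as the reward of an option.*

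*(b) Suppose agents are indivisible and of unit size, and capacities are integers of at least $\ln(eL)/\varepsilon^2$. Corollary 1 remains true with $1-5\varepsilon$ in place of $1-3\varepsilon$.*

The proofs for this section are in Appendix A.

## 5 Optimal Algorithm for a Single Resource

When $L=1$, the resources can be treated separately, so we consider one resource of capacity $1$. Its state is the backlog $q$. A *threshold policy* with a nondecreasing price function $g$ accepts from agent $j$ while $g(q)\le r_j$, and serves in order of acceptance.

For $c\ge1$, let $g_c$ be the continuous solution on $[0,\infty)$ of
$$g_c(q)=\max\Big\{1,\ c\int_{(q-1)^+}^{q}g_c(x)\,dx\Big\}. \tag{2}$$
Let $\psi(\lambda)=\lambda/(1-e^{-\lambda})$, so that $1+\lambda/2\le\psi(\lambda)\le1+\lambda$.

**Theorem 2 (Exact CR for One Resource).** *Let $\theta>1$. There is a unique $c>1$ with $g_c(d+1)=\theta$. We have $\Gamma^*(1,\theta,d,0)=1/c$, and the threshold policy with $g_c$ attains this ratio. Moreover,*
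$$\psi\Big(\frac{\ln\theta}{d+1}\Big)\le c\le\psi\Big(\frac{\ln\theta}{d}\Big),$$
*where the second bound is for $d\ge1$.*

**Example 1.** For $d=0$, the equation reads $e^{c-1}=\theta$, which gives the classical ratio $1/(1+\ln\theta)$. For $d=1$, it reads $e^{c-1}(e^c-e+2-c)=\theta$. With $\theta=10$, one period of patience raises the optimal CR from about $0.303$ to about $0.526$.

**Proposition 2 (A Patient Benchmark).** *If $d>b$ and $\theta>1$, then*
$$\frac1{\Gamma^*(1,\theta,d,b)}\le1+\frac{(b+2)\ln\theta}{d-b}.$$

The proofs are in Appendix B.

## 6 Upper Bounds on the CR with Bundles

For $\alpha\ge0$, let $\varphi(\alpha)$ be the root $c\ge1$ of $c-1-\ln c=\alpha$. The function $\varphi$ is continuous, increasing and concave. It satisfies $\varphi(\alpha)-1\sim\sqrt{2\alpha}$ as $\alpha\to0$, and $\varphi(\alpha)\sim\alpha$ as $\alpha\to\infty$.

**Theorem 3 (Upper Bounds for Bundles).** *Write $\Gamma^*=\Gamma^*(L,\theta,d,0)$.*

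*(a) If $L\ge2$ and $\theta\ge2$, then $1/\Gamma^*\ge1+\frac1{35}\min\big\{1,\sqrt{\lfloor\log_2L\rfloor/(d+1)}\big\}$.*

*(b) For all $\theta\ge1$, we have $1/\Gamma^*\ge\ln L/(d+1)$.*

*(c) If $d\to\infty$ and $\ln L/(d+1)\to\alpha\in(0,\infty)$, then $\liminf1/\Gamma^*\ge\varphi(\alpha)$ for all $\theta\ge1$.*

*These bounds hold even if service slots are chosen after the whole input is known.*

**Proof sketch of Theorem 3.** We attach random shadow prices to the slots, so that almost no agent is worth more than the expected price of its cheapest slot. In part (a), each period moves the price of each resource up or down by $a\approx1/\sqrt d$ for the next $d+1$ slots. The benchmark knows the direction and gains order $a$.

With one resource, an online algorithm could recover this gain by waiting for a cheap slot. We prevent that by bundling each resource with a mirror image, whose price moves the opposite way in every period except the current one. The bundle then has, with good probability, the same price throughout its window. A product of $\lfloor\log_2L\rfloor$ such constructions gives the dependence on $L$.

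Parts (b) and (c) use many price levels per period, and obtain the cancellation by averaging over a large bundle. The full proof is in Appendix C.

## 7 The Optimal CR for Any Bundle Size and Patience

**Theorem 4 (The Value of Patience).** *There are absolute constants $A_1,A_2>0$ such that the following holds. For all integers $L\ge1$ and $0\le b\le d$, and all $\theta\ge2$, put $\rho=(b+1)/(d+1)$ and $E=\sqrt{\rho\ln L}+\rho\ln(L\theta)$. Then*
$$A_1E\ \le\ \frac1{\Gamma^*(L,\theta,d,b)}-1\ \le\ A_2E.$$

In particular, for $\varepsilon\le1/2$, the least value of $(d+1)/(b+1)$ that gives a CR of $1-\varepsilon$ is $\Theta(\varepsilon^{-2}\ln L+\varepsilon^{-1}\ln\theta)$.

**Theorem 5 (Sharp CR for Large Bundles).** *Let $L\to\infty$ with $\ln\theta=o(\ln L)$, and let $d$ depend arbitrarily on $L$. Then*
$$\frac1{\Gamma^*(L,\theta,d,0)}=(1+o(1))\,\varphi\Big(\frac{\ln L}{d+1}\Big),$$
*and a DSP algorithm attains this ratio.*

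The case $d=0$ recovers the ratio of Tröbst and Udwani (2024). Both theorems are proved in Appendix D.

## 8 Conclusion

A logarithmic wait is almost as valuable as clairvoyance in every network, even when commitments are made upfront. We determined how long the wait must be and showed that simple posted prices make the best use of it, up to constants.

Three questions remain. Our tight law is for a common patience level. Corollary 2 handles any mix of levels, but it need not be optimal when patience is a known function of the reward. Our upper bounds for bundles use many resources, so a fixed small network may allow a faster rate. Finally, we do not know the sharp constant when $\ln L$, $\ln\theta$ and $d$ all grow in proportion.

## References

Agrawal S, Wang Z, Ye Y (2014) A dynamic near-optimal algorithm for online linear programming. *Oper. Res.* 62(4).

Andelman N, Mansour Y, Zhu A (2003) Competitive queueing policies for QoS switches. *SODA*.

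Awerbuch B, Azar Y, Plotkin S (1993) Throughput-competitive on-line routing. *FOCS*.

Azar Y, Kalp-Shaltiel I, Lucier B, Menache I, Naor J, Yaniv J (2015) Truthful online scheduling with commitments. *EC*.

Azar Y, Naor J, Rom R (1995) The competitiveness of on-line assignments. *J. Algorithms* 18(2).

Ball MO, Queyranne M (2009) Toward robust revenue management: Competitive analysis of online booking. *Oper. Res.* 57(4).

Buchbinder N, Naor J (2009) Online primal-dual algorithms for covering and packing. *Math. Oper. Res.* 34(2).

Chatterjee S, Diaconis P (2018) The sample size required in importance sampling. *Ann. Appl. Probab.* 28(2).

Chen L, Eberle F, Megow N, Schewior K, Stein C (2020) A general framework for handling commitment in online throughput maximization. *Math. Program.* 183.

Feng Y, Niazadeh R (2021) Batching and optimal multi-stage bipartite allocations. *ITCS*.

Golrezaei N, Yao E (2021) Upfront commitment in online resource allocation with patient customers. arXiv:2108.03517. Published in *Management Sci.*, doi:10.1287/mnsc.2022.03335.

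Kalyanasundaram B, Pruhs K (2000) Speed is as powerful as clairvoyance. *J. ACM* 47(4).

Neely MJ (2010) Universal scheduling for networks with arbitrary traffic, channels, and mobility. arXiv:1001.0960.

Tröbst T, Udwani R (2024) Almost tight bounds for online hypergraph matching. arXiv:2402.08775.

Xie Y, Ma W, Xin L (2026) The benefits of delay to online decision making. *Management Sci.* 72(4).

Zhang Z, Li Z, Wu C (2017) Optimal posted prices for online cloud resource allocation. arXiv:1704.05511.

Zhou Y, Chakrabarty D, Lukose R (2008) Budget constrained bidding in keyword auctions and online knapsack problems. *WINE*.

## Appendix A: Proof of Statements from Section 4

### A.1 Proof of Theorem 1

Let $U_j$ be the utility of agent $j$, and let $P$ be the sum of all payments. Then $\mathrm{ALG}=\sum_jU_j+P$.

**Step 1: Utilities.** Let $p^+_{i,s}$ be the prices just after agent $j$ books. The partial derivative of (1) in $\xi_s$ at the optimum is $r_j-\sum_{i\in S_j}p^+_{i,s}$. Let $u_j$ be the maximum of $0$ and these derivatives, taken over the slots within the agent's patience that are still open. We claim that
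$$U_j\ge\mu_ju_j. \tag{3}$$
If $u_j=0$, this holds because booking nothing is feasible. Otherwise, let $s^\circ$ be an open slot attaining $u_j$. We must have $\sum_s\xi_s=\mu_j$, or else we could increase $\xi_{s^\circ}$. Every slot with $\xi_s>0$ has derivative at least $u_j$, or else we could move mass from it to $s^\circ$. Prices rise during the purchase, so each unit in slot $s$ costs at most $\sum_{i\in S_j}p^+_{i,s}$. This gives (3).

**Step 2: An inequality for each agent.** Let $\ell_{i,s}(t)$ be the state at the end of the arrival phase of period $t$. Define
$$\Phi_i(t)=\frac{\beta C_i}{\kappa}\sum_{s\ge1}e^{\lambda(s-t)}\big(e^{\kappa\ell_{i,s}(t)}-1\big).$$
The sum includes past slots. Let $P_i(t)$ be the payment for resource $i$ in period $t$. By (1), $\Phi_i(t)=e^{-\lambda}\Phi_i(t-1)+P_i(t)$. Hence
$$\Phi_i(t)=\sum_{t'\le t}e^{-\lambda(t-t')}P_i(t'). \tag{4}$$

Fix $j$ with $x_j^*>0$. For each $\tau\in\{h_j,\dots,h_j+w_j-1\}$, we have
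$$r_j\le u_j+\sum_{i\in S_j}p^+_{i,t_j+\tau}. \tag{5}$$
For an open slot, this follows from the definition of $u_j$. In a slot that is not open, some resource of $S_j$ is full and has price $\beta e^{\kappa+\lambda\tau}\ge r_j$.

Loads only increase, so
$$p^+_{i,t_j+\tau}\le\beta e^{\lambda\tau}+\beta e^{\lambda\tau}\big(e^{\kappa\ell_{i,t_j+\tau}(t_j)}-1\big).$$
Averaging (5) over $\tau$ and using $|S_j|\le L$ gives
$$(1-\delta_j)r_j\le u_j+\frac{\kappa}{w_j}\sum_{i\in S_j}\frac{\Phi_i(t_j)}{C_i}. \tag{6}$$

**Step 3: Charging the benchmark.** Let $v_i(t)$ be the sum of $x_j^*/C_i$ over the agents with $t_j=t$ and $i\in S_j$. Since $x^*$ is $b$-feasible, any $n$ consecutive values of $v_i$ sum to at most $n+b$. Summation by parts gives, for every $t'$,
$$\sum_{t\ge t'}e^{-\lambda(t-t')}v_i(t)\le(1-e^{-\lambda})\sum_{n\ge1}e^{-\lambda(n-1)}(n+b)=H.$$
Together with (4), this yields $\sum_i\sum_tv_i(t)\Phi_i(t)\le HP$.

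Multiply (6) by $\min\{1,w_j/(\kappa H)\}\,x_j^*$ and sum over $j$. The right side is at most
$$\sum_j\mu_ju_j+\frac1H\sum_i\sum_tv_i(t)\Phi_i(t)\le\sum_jU_j+P=\mathrm{ALG}.\qquad\square$$

### A.2 Proofs of Corollaries 1 and 2

**Corollary 1.** Take $h_j=\lceil\ln r_j/\lambda\rceil$ and $w_j=w$. Then $\beta e^{\kappa+\lambda h_j}\ge r_j$. The integer $h_j+w-1$ is less than $d_j+1$, and so is at most $d_j$.

We have $e^{\lambda(h_j-1)}\le r_j$ and $\lambda w\ge\ln(eL)/\varepsilon$. Therefore
$$\delta_j\le\frac{Le^{\lambda w-\kappa}}{w(1-e^{-\lambda})}=\frac{\psi(\lambda)}{\lambda w}\le\varepsilon(1+\varepsilon).$$
Also $\lambda H=\lambda b+\psi(\lambda)\le1+\varepsilon$, so
$$\frac{\kappa H}{w}=\lambda H\Big(1+\frac{\ln L}{\lambda w}\Big)\le(1+\varepsilon)^2.$$
Theorem 1 gives the ratio $(1-\varepsilon-\varepsilon^2)/(1+\varepsilon)^2\ge1-3\varepsilon$. $\square$

**Corollary 2.** Take $h_j=0$ and $w_j=\min\{d_j+1,\lceil(b+1)\Lambda\rceil\}$. Then $\beta e^\kappa=\theta\ge r_j$. Since $\lambda(w_j-1)\le\Lambda$, we have $\delta_j\le L\theta e^{-\Lambda}=1/2$. Finally, $H\le b+1+1/\lambda=2(b+1)$, so $\kappa H\le4(b+1)\Lambda$. Theorem 1 gives the claim. $\square$

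### A.3 Proof of Proposition 1

**(a)** Let the agent maximize its utility over pairs of an option and a slot. An option with consumption vector $(a_i)$ has price $\sum_ia_ip_{i,s}$. Define $u_j$ as the maximum of $0$ and the marginal utilities of the open pairs. Step 1 is unchanged.

In Step 2, choose a window for each option. A full resource with $a_i\ge1$ still contributes at least the option's reward to its price. The base prices contribute at most $L\beta e^{\lambda\tau}$, because $\sum_ia_i\le L$. Thus (6) holds for each option, with $\Phi_i$ weighted by $a_i$. Step 3 holds with $v_i(t)$ defined as the benchmark's normalized consumption. The parameter calculations are the same.

**(b)** The agent books one whole unit in the open slot that maximizes (1), provided the value is positive. Set $u_j=U_j$, so that (3) holds.

Let $C=\min_iC_i$. A whole unit costs at most $e^{\kappa/C}$ times the marginal price before the booking. Hence (5) holds with $e^{-\kappa/C}r_j$ on the left, and Theorem 1 holds with $e^{-\kappa/C}-\delta_j$ in place of $1-\delta_j$. In Corollary 1 we have $\kappa\le2\ln(eL)/\varepsilon$, so $e^{-\kappa/C}\ge1-2\varepsilon$. The ratio falls by at most $2\varepsilon$. $\square$

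## Appendix B: Proof of Statements from Section 5

Both price functions used below are continuous, equal $\theta$ at $d+1$, and are strictly increasing there. The backlog thus never exceeds $d+1$, and all deadlines are met.

Let $G(q)=\int_0^{q^+}g$. Let $q_t$ be the backlog at the end of arrival phase $t$, and put $\Delta_t=G(q_t)-G(q_t-1)$. Charge each accepted unit the current price $g(q)$. The payments in period $t$ total $G(q_t)-G(q_{t-1}-1)$. Summing until the backlog is empty, all payments total $P=\sum_t\Delta_t$.

Let $U^t\ge0$ be the reward accepted in period $t$ minus these payments, so that $\mathrm{ALG}=\sum_tU^t+P$. An agent of period $t$ with $r_j>g(q_t)$ is fully accepted and pays at most $g(q_t)$ per unit. Therefore, if the benchmark accepts a total amount $X_t$ from period $t$, then
$$\sum_{j:t_j=t}r_jx^*_j\le U^t+X_t\,g(q_t). \tag{7}$$

### B.1 Proof of Theorem 2

**The function $g_c$.** Equation (2) is a Volterra equation with a Lipschitz right side. Picard iteration converges locally uniformly from any continuous start to its unique solution, which depends continuously on $c$. The iteration map is monotone, so the solution lies below every supersolution and above every subsolution.

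We have $g_1\equiv1$. For $c>1$, we have $g_c=1$ on $[0,1/c]$ and $g_c(q)=e^{cq-1}$ on $[1/c,1]$. For $q>1$, the solution satisfies $g_c'(q)=c\,(g_c(q)-g_c(q-1))$. This derivative is positive at $1$, and it cannot have a first zero, because $g_c$ would be strictly increasing from $1/c$ up to that point. So $g_c$ is strictly increasing on $[1/c,\infty)$, and the second term of (2) is the maximum there.

By monotonicity, $g_c(d+1)=c\int_d^{d+1}g_c$ is strictly increasing in $c$ and is at least $c$. Hence exactly one $c>1$ gives $g_c(d+1)=\theta$.

Write $c=\psi(\lambda)$. Then $c\int_{q-1}^qe^{\lambda x}dx=e^{\lambda q}$. It follows that $e^{\lambda q}$ is a supersolution of (2) and $e^{\lambda(q-1)}$ is a subsolution. Thus $e^{\lambda d}\le\theta\le e^{\lambda(d+1)}$, which gives the stated bounds on $c$.

**The guarantee.** Take $g=g_c$. Since $b=0$, we have $X_t\le1$.

- If $q_t\ge1/c$, then $g(q_t)=c\Delta_t$. By (7), the benchmark earns at most $U^t+c\Delta_t$ in period $t$.
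- If $q_t<1/c$, nothing was rejected in period $t$ and every unit paid $1$. The benchmark earns at most $U^t+q_t=U^t+\Delta_t$.

Summing over $t$ gives $\mathrm{OPT}_0\le c\,\mathrm{ALG}$.

**The upper bound.** Replace a randomized algorithm by its expected acceptances, which are determined by the input so far. Let $q$ be the backlog that these acceptances produce when one unit is served per period. In any $n$ consecutive periods, at most $n+d$ units can be accepted. Hence $q\le d+1$ at all times.

Fix $\varepsilon>0$. In each of $T$ periods, offer an agent of size $1$ and reward $g(q)\in[1,\theta]$, where $q$ is the current backlog. Repeat until the algorithm accepts less than $\varepsilon$ of an offer, and then end the period. Each period has finitely many offers, and the resulting input is fixed.

Accepting $x$ at backlog $q$ earns at most $G(q+x)-G(q)$. By (2), $\Delta_t\le g(q_t)/c$. Therefore
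$$\mathbb E[\mathrm{ALG}]\le G(d+1)+\frac1c\sum_{t\le T}g(q_t).$$
Let $\omega$ be the modulus of continuity of $g$ on $[0,d+1]$. The last offer of period $t$ has reward at least $(1-\omega(\varepsilon))g(q_t)$, and the benchmark can take all of it. Since $\sum_{t\le T}g(q_t)\ge T$, letting $T\to\infty$ and then $\varepsilon\to0$ gives $\Gamma^*\le1/c$. $\square$

### B.2 Proof of Proposition 2

Use $g(q)=\max\{1,e^{\lambda(q-b-1)}\}$ for real $q$, with $\lambda=\ln\theta/(d-b)$. Put $\tilde g=g-1$. Let $M=\sum_t\min\{q_t,1\}$ be the total amount accepted.

Let $V_t=(V_{t-1}-1)^++X_t$, with $V_0=0$, be the benchmark's backlog under greedy service. By $b$-feasibility, $V_t\le b+1$.

**Step 1: $\sum_tX_t\le M$.** Let $A_t$ be the policy's cumulative acceptances and $D_t=\min\{D_{t-1}+1,A_t\}$ its cumulative service. Define $A_t^*$ and $D_t^*$ in the same way for the benchmark. We show by induction that $A_t\ge A_t^*$ and $D_t\ge D_t^*$.

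If the policy rejects nothing in period $t$, the first inequality persists. Otherwise $q_t\ge b+1$, and
$$A_t=D_{t-1}+q_t\ge D^*_{t-1}+V_t=A_t^*.$$
The second inequality then follows from the recursion for $D_t$.

**Step 2: The excess price.** Let $a_t=g(q_t)-g(q_t-1)$. This is zero if $q_t\le b+1$. Otherwise $a_t\le\lambda\Delta_t$, because $g'\le\lambda g$.

We have $X_t\le1+V_t-V_{t-1}$ and $q_{t+1}\ge q_t-1$. Summation by parts gives
$$\sum_tX_t\tilde g(q_t)\le\sum_t\tilde g(q_t)+\sum_tV_t\big(\tilde g(q_t)-\tilde g(q_{t+1})\big)\le\sum_t\tilde g(q_t)+(b+1)\sum_ta_t.$$
By monotonicity, $\tilde g(q_t)=a_t+\tilde g(q_t-1)\le a_t+\Delta_t-\min\{q_t,1\}$. Hence
$$\sum_tX_t\tilde g(q_t)\le P-M+(b+2)\lambda P.$$

Adding Step 1 and applying (7), we get $\mathrm{OPT}_b\le\sum_tU^t+(1+(b+2)\lambda)P\le(1+(b+2)\lambda)\mathrm{ALG}$. $\square$

## Appendix C: Proof of Theorem 3

All capacities in this appendix equal $1$. Each construction is a random input on periods $1,\dots,T$, with a fixed number of agents. It suffices to bound $\mathbb E[\mathrm{ALG}]/\mathbb E[\mathrm{OPT}_0]$ as $T\to\infty$. Let $\mathcal T=\{1-d,\dots,T+d\}$. Within each phase below, agents arrive in a fixed lexicographic order.

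**Lemma 1 (Shadow Prices).** *Let $y_{i,s}\ge0$ be random prices for the slots $1\le s\le T+d$, and put*
$$Y_j=\min_{t_j\le s\le t_j+d}\ \sum_{i\in S_j}y_{i,s}.$$
*Let $\mathcal F_j$ be the input up to and including agent $j$. Suppose the random variables $Z_j$ satisfy $\mathbb E[Z_j\mid\mathcal F_j]\ge r_j$. Then every online algorithm has*
$$\mathbb E[\mathrm{ALG}]\le\mathbb E\sum_{i,s}y_{i,s}+\mathbb E\sum_j\mu_j(Z_j-Y_j)^+.$$

*Proof.* The amount $x_j$ depends only on $\mathcal F_j$ and on independent randomness, so $\mathbb E[r_jx_j]\le\mathbb E[Z_jx_j]$. The existence of a feasible schedule implies $\sum_jx_jY_j\le\sum_{i,s}y_{i,s}$. Finally, $x_j(Z_j-Y_j)\le\mu_j(Z_j-Y_j)^+$. $\square$

The lemma does not depend on when the schedule is chosen. We call $\mu_j(Z_j-Y_j)^+$ the *excess* of agent $j$.

### C.1 Proof of Part (a)

Let $k=\lfloor\log_2L\rfloor$ and $a=1/(1+6\sqrt{d/k})$. Take $T\ge2k$. The resources are the vectors $z\in\{\pm1\}^{\mathcal T}$. Draw independent uniform signs $\eta_t$ for $t\in\mathcal T$.

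**The input.** Fix a period $t$. For each residue $m$ modulo $k$, let flip $m$ negate all coordinates $t'\ne t$ with $t'\equiv m$. These $k$ commuting flips partition the resources into $M=2^{|\mathcal T|-k}$ orbits of size $2^k\le L$. The sign $\sigma=\eta_tz_t$ is constant on each orbit, and it equals $1$ on exactly half of the orbits. Period $t$ has two phases:

1. Every orbit arrives as an agent of size $1$ and reward $1$.
2. Every orbit with $\sigma=1$ arrives again, with size $1$ and reward $1+a\le2$.

Taking the best agent on each orbit, the benchmark earns $M(1+a/2)$ per period.

**The prices.** Let $\chi(x)=\max\{-1,\min\{1,x\}\}$. Define
$$R_m(z,s)=\sum_{t'\in[s-d,s],\ t'\equiv m}\eta_{t'}z_{t'},\qquad y_{z,s}=2^{-k}\prod_m\big(1+\chi(aR_m(z,s))\big).$$
For uniform $z$, the $k$ factors are independent with mean $1$. Thus $\sum_zy_{z,s}=M$ for every $s$.

Fix an orbit of period $t$, a representative $z$, and a slot $s\in[t,t+d]$. Flip $m$ affects only $R_m$, so the price of the orbit factors over $m$. For $m\not\equiv t$, the flip negates $R_m$. Since $\chi$ is odd, the two values of that factor average to $1$.

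For $m\equiv t$, write $R_m=\sigma+R_s^\circ$. The flip negates only $R_s^\circ$. The price of the orbit in slot $s$ is therefore
$$1+\sigma D_s,\qquad D_s=\tfrac12\big[\chi(a(R_s^\circ+1))-\chi(a(R_s^\circ-1))\big]\in[0,a].$$
Moreover, $D_s=a$ whenever $|R^\circ_s|\le6\sqrt{d/k}$.

The sum $R_s^\circ$ consists of a partial sum running backward from $t$ and a partial sum running forward from $t$. Each is taken along a sequence of at most $d/k$ independent signs. By Kolmogorov's inequality, each sequence has a partial sum of absolute value above $3\sqrt{d/k}$ with probability at most $1/9$. Hence $D_s=a$ for all $s\in[t,t+d]$, except on an event of probability at most $2/9$. This event is independent of $\eta_t$.

**The bound.** Take $Z_j=1+\sigma a$. In the first phase $\eta_t$ is unknown, and in the second phase $\sigma=1$. In both phases, $\mathbb E[Z_j\mid\mathcal F_j]=r_j$.

If $\sigma=-1$, there is no excess. If $\sigma=1$, each of the orbit's two agents has excess at most $a$, and only on the exceptional event. The expected excess per orbit is thus at most $\frac12\cdot2a\cdot\frac29\le a/4$.

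Lemma 1 gives $\mathbb E[\mathrm{ALG}]\le(T+d)M+TMa/4$. Letting $T\to\infty$,
$$\frac1{\Gamma^*}\ge\frac{1+a/2}{1+a/4}\ge1+\frac a5.$$
Since $a\ge\frac17\min\{1,\sqrt{k/(d+1)}\}$, part (a) follows. $\square$

### C.2 Proof of Part (b)

Parts (b) and (c) use, within each period, the nested elimination familiar from online assignment (Azar et al. 1995). Draw independent uniform permutations $\pi_t$ of $[N]=\{1,\dots,N\}$ for $t\in\mathcal T$. Period $t$ has phases $n=N,N-1,\dots,1$. A label $v\in[N]$ is *active* in phase $n$ if $\pi_t(v)\le n$. Given the input through phase $n$, the rank $\pi_t(v)$ of an active label is uniform on $[n]$.

For $z\in[N]^{d+1}$, read the coordinate $z_t$ with $t$ taken modulo $d+1$. Any $d+1$ consecutive periods then refer to each coordinate exactly once.

**The input.** Let $N=\lfloor L^{1/(d+1)}\rfloor$. The resources are the pairs $(z,e)\in[N]^{d+1}\times\mathbb Z_N$. In phase $n$ of period $t$, for each active label $v$ and each $e\in\mathbb Z_N$, an agent arrives with reward $1$, size $1/n$ and bundle
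$$\{z:z_t=v\}\times\{e+1,\dots,e+n\}.$$
This bundle has $N^dn\le L$ resources.

In phase $n$, the benchmark takes the $N$ agents whose label has rank exactly $n$. They use each resource with that label exactly once. The benchmark thus earns $N\sum_{n\le N}1/n$ per period.

**The bound.** Let $y_{(z,e),s}=1$ if $\pi_{t'}(z_{t'})=1$ for all $t'\in[s-d,s]$, and let it be $0$ otherwise. Exactly one $z$ qualifies, so the prices in each slot sum to $N$.

An agent of phase $n$ with label $v$ has price $Z_j=n\cdot\mathbf 1\{\pi_t(v)=1\}$ in every slot of its window. Its conditional expectation is $1$, and there is no excess. Lemma 1 gives $\mathbb E[\mathrm{ALG}]\le N(T+d)$. Therefore
$$\frac1{\Gamma^*}\ge\sum_{n\le N}\frac1n\ge\ln(N+1)\ge\frac{\ln L}{d+1}.\qquad\square$$

### C.3 Proof of Part (c)

Fix $1<c<\varphi(\alpha)$, an integer $N\ge2$ and $\varepsilon\in(0,1)$.

**The weights.** Let $f(x)=x^{1/c-1}/c$, a probability density on $(0,1]$. Let $f_n$ be its average over $((n-1)/N,n/N]$. The numbers $f_1,\dots,f_N$ lie in $(0,N)$ and have mean $1$. Put
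$$\bar f_n=\frac{f_1+\dots+f_n}{n}=\Big(\frac nN\Big)^{1/c-1}\in[1,N],\qquad K=\frac1N\sum_nf_n\ln f_n.$$
We have $0\le K<\ln N$. By Jensen's inequality, $K\le\int_0^1f\ln f=c-1-\ln c<\alpha$.

Choose $\zeta>0$ with $K+2\zeta<\min\{\alpha,\ln N\}$. Let $B=\lceil e^{(K+2\zeta)d}\rceil$ and $B_n=\lceil B/\bar f_n\rceil$. For large $d$, we have $B/N\le B_n\le\min\{L,N^d\}$.

**The input.** The resources are the vectors $z\in[N]^{d+1}$. In phase $n$ of period $t$, for each active label $v$, every $B_n$-element subset of $\{z:z_t=v\}$ arrives as an agent with reward $1$. These agents have equal sizes that sum to $N^d/B_n$. By symmetry, together they use each resource with label $v$ exactly once.

The benchmark again takes the label of rank $n$ in phase $n$. As $d\to\infty$, its reward per period is
$$\sum_n\frac{N^d}{B_n}=(1-o(1))\,\frac{N^{d+1}}{B}\cdot\frac1N\sum_n\bar f_n. \tag{8}$$

**The prices.** Let
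$$y_{z,s}=\frac1{(1-\varepsilon)B}\prod_{t'\in[s-d,s]}f_{\pi_{t'}(z_{t'})}.$$
The prices in each slot sum to $N^{d+1}/((1-\varepsilon)B)$. For an agent of phase $n$ with label $v$, take $Z_j=B_nf_{\pi_t(v)}/B$. Its conditional expectation is $B_n\bar f_n/B\ge1$.

For $s\in[t,t+d]$, let $W_s(z)$ be the product in $y_{z,s}$ with the factor for $t'=t$ omitted. The agent's price in slot $s$ is at least $Z_j$ whenever the average of $W_s$ over its bundle is at least $1-\varepsilon$.

**Almost all bundles have this property.** We use a truncation from importance sampling (Chatterjee and Diaconis 2018). Fix the permutations, and let $z$ be uniform subject to $z_t=v$. Then $W_s(z)$ is a product of $d$ independent uniform draws from $f_1,\dots,f_N$. Put
$$W'=W_s\cdot\mathbf 1\{W_s\le e^{(K+\zeta)d}\}.$$
The mean $\mathbb E[W']$ equals the probability of $\{\ln W_s\le(K+\zeta)d\}$ when each factor is instead drawn to be $f_n$ with probability $f_n/N$. Under that law, the logarithm of a factor has mean $K$. By the law of large numbers, $\mathbb E[W']\to1$. Also, $\operatorname{Var}W'\le e^{(K+\zeta)d}$.

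Sampling without replacement does not increase the variance of a sample mean. By Chebyshev's inequality, for large $d$, the fraction of $B_n$-element subsets on which $W_s$ has average below $1-\varepsilon$ is at most
$$\frac{4e^{(K+\zeta)d}}{\varepsilon^2B_n}\le\frac{4N}{\varepsilon^2}e^{-\zeta d}.$$
A union bound over the $d+1$ slots leaves this fraction at $o(1)$.

**The bound.** For each phase and active label, the agents have the same value of $\mu_jZ_j$, and these values sum to at most $N^{d+1}/B$. There are at most $N^2$ such pairs per period, and $N$ is fixed. The excess per period is therefore $o(N^{d+1}/B)$.

Apply Lemma 1 and (8), letting $T\to\infty$ and then $d\to\infty$. This gives
$$\liminf\frac1{\Gamma^*}\ge(1-\varepsilon)\,\frac1N\sum_n\bar f_n.$$
As $N\to\infty$, the average tends to $\int_0^1x^{1/c-1}dx=c$. Letting $\varepsilon\to0$ and $c\to\varphi(\alpha)$ completes the proof. $\square$

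## Appendix D: Proof of Statements from Section 7

### D.1 Proof of Theorem 4

**Step 1: The algorithms.** Since $\theta\ge2$, Corollary 2 gives
$$1/\Gamma^*\le8\max\{1,\rho\ln(2L\theta)\}\le8+16E.$$
This suffices when $E>1/24$. Now suppose $E\le1/24$. Then $\rho\le E/\ln2<1/2$, so $d-b\ge(d+1)/2$.

If $L=1$, Proposition 2 gives $1/\Gamma^*-1\le4\rho\ln\theta=4E$.

If $L\ge2$, take $\varepsilon=4E$ in Corollary 1. We have $\ln(eL)\le2.5\ln L$, $\varepsilon^2\ge16\rho\ln L$ and $\varepsilon\ge4\rho\ln\theta$. The required patience is thus at most $(d+1)/4+(d+1)/4\le d$. Hence $1/\Gamma^*\le1/(1-12E)\le1+24E$.

**Step 2: Reduction to $b=0$.** Let $n=\lceil1/\rho\rceil\le2/\rho$. We claim that
$$\Gamma^*(L,\theta,d,b)\le\Gamma^*(L,\theta,n-1,0).$$
Group the periods into blocks of length $b+1$. Given an input with patience $n-1$, release its period-$t$ agents in the first period of block $t$. Multiply their sizes by $b+1$ and give them patience $d$.

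A benchmark with patience $b$ can use the whole block, so it earns at least $b+1$ times the original $\mathrm{OPT}_0$. Since $d+1\le n(b+1)$, an online algorithm serves these agents within blocks $t,\dots,t+n-1$. Dividing its acceptances and its service in each block by $b+1$ gives an online algorithm for the original input. This proves the claim.

**Step 3: The upper bounds.** The ratio $\Gamma^*$ is nonincreasing in $L$. Theorem 2 and Step 2 therefore give $1/\Gamma^*-1\ge\ln\theta/(2n)$.

For $L\ge2$, put $x=\ln L/n$. Since $\lfloor\log_2L\rfloor\ge\frac12\ln L$, Theorem 3(a) and (b) give
$$\frac1{\Gamma^*}-1\ge\max\Big\{\tfrac1{35}\min\big\{1,\sqrt{x/2}\big\},\ x-1\Big\}.$$
The right side is at least an absolute constant times $\sqrt x+x$, by the first term when $x<2$ and by the second otherwise. Combining the two bounds with $1/n\ge\rho/2$ gives $1/\Gamma^*-1\ge A_1E$. $\square$

### D.2 Proof of Theorem 5

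Put $\alpha=\ln L/(d+1)$ and $\alpha'=\ln(L\theta\ln L)/(d+1)$. Then $\alpha'=(1+o(1))\alpha$.

**The algorithm.** Let $c=\varphi(\alpha')$. Set $\lambda=\ln c$, $\kappa=(d+1)(\lambda+\alpha')$ and $\beta=\theta e^{-\kappa}$. Apply Theorem 1 with $b=0$, $h_j=0$ and $w_j=d+1$. We have
$$\delta_j\le L\theta e^{\lambda(d+1)-\kappa}=\frac1{\ln L},\qquad\frac{\kappa H}{w_j}=\frac{\ln c+\alpha'}{1-1/c}=c.$$
The CR is therefore at least $(1-1/\ln L)/\varphi(\alpha')$. Since $\varphi$ is concave and positive, $\varphi(\alpha')\le(\alpha'/\alpha)\varphi(\alpha)=(1+o(1))\varphi(\alpha)$.

**The upper bound.** It suffices to consider subsequences along which $\alpha$ converges in $[0,\infty]$.

- If $\alpha\to0$, then $\varphi(\alpha)\to1\le1/\Gamma^*$.
- If $\alpha\to\infty$, then $\varphi(\alpha)\sim\alpha$, and Theorem 3(b) applies.
- If the limit is finite and positive, then $d\to\infty$, and Theorem 3(c) applies.

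In each case, $1/\Gamma^*\ge(1-o(1))\varphi(\alpha)$. $\square$
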